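\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
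\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of weak well-posedness for energy solutions to SDEs
with supercritical distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gr\"afner and Perkowski on the weak
well-posedness of energy solutions to SDEs with supercritical distributional
drift on $\T^d$ or $\R^d$, $d\ge2$. Existence follows from a pathwise time
reversal and one $L^2$ estimate, without exponential moments or Besov spaces.
Uniqueness follows from Mazur's lemma and optional stopping, without solving
the singular Kolmogorov equation. The proof needs fewer assumptions than the
original. The drift may be any sum of the divergence of a bounded
antisymmetric matrix field, a divergence-free field in $L^2_TL^2$, and an
arbitrary field in $L^4_T(L^{2d}+L^\infty)$.
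\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{SDE}
  \dd X_t=b(t,X_t)\,\dd t+\sqrt2\,\dd B_t,\qquad X_0\sim\mu,
\end{equation}
on $M\in\{\T^d,\R^d\}$, $d\ge2$, when $b$ is only a distribution in space.
Gr\"afner and Perkowski \cite{GP24} proved that it has a unique energy
solution for every absolutely continuous $\mu$ and for a class of drifts that
is supercritical, in the sense that their norms blow up when one zooms in
diffusively. Our aim is to obtain their theorem by elementary means.

For subcritical drift there is a large theory, both for functions \cite{KR05}
and for distributions \cite{FIR17}. Results at or near criticality include
\cite{Osa87,RZ23,KV25,CHZ26}. Supercritical distributional drift is treated in
\cite{HZ23,GP24,Gra24}, always with a divergence-free leading part. Energy
solutions come from the study of singular SPDEs \cite{GJ14,GJ13,GP18}. They
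solve the martingale problem for smooth test functions, and their additive
functionals $\int_0^tf(s,X_s)\,\dd s$ are controlled by the $L^2_TH^{-1}$ norm
of $f$, which gives a meaning to the drift. See Definition~\ref{def:energy}.

For an antisymmetric matrix field $A$, let $b(A)^j=\sum_i\partial_iA_{ij}$.
This vector field is divergence-free, and
$b(A)\cdot\nabla f=\nabla\cdot(A\nabla f)$ for smooth $f$. Let $b^n=\rho^n*b$,
where $\rho^n$ is a nonnegative space-time mollifier at scale $1/n$ and $b$ is
extended by zero to negative times. The regularized equation is
\begin{equation}\label{approx}
  \dd X^n_t=b^n(t,X^n_t)\,\dd t+\sqrt2\,\dd B_t,\qquad X^n_0\sim\mu .
\end{equation}
Our main result contains \cite[Theorem 1]{GP24}.

\begin{theorem}\label{thm:main}
Let $\mu\ll\Leb$ be a probability measure on $M$, and let $b=b_1+b_2$, where
\begin{enumerate}[i.]
\item $b_1=b(A)+a$, with $A\in L^\infty_{\loc}L^\infty$ antisymmetric and
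  $a\in L^2_{\loc}L^2$ divergence-free;
\item $b_2\in L^4_{\loc}(L^{2d}+L^\infty)$.
\end{enumerate}
Then \eqref{SDE} has an energy solution $X$, which is unique in law. It is a
Markov process, and $X^n\to X$ in law on $C(\R_+;M)$. If $b_2=0$, then Lebesgue
measure is invariant.
\end{theorem}

\begin{remark}\label{rem:compare}
The assumptions of \cite[Theorem 1]{GP24} imply ours. Their condition ii is
our condition i with $a=0$ or $A=0$. Their condition iii requires
$b_2\in L^4_{\loc}B^0_{2r,1,2}$ for some $r\in[d,\infty]$, where the norm of
$B^0_{2r,1,2}$ dominates that of $B^0_{2r,1}$ and hence that of $L^{2r}$.
Splitting a function $v$ at height $\|v\|_{L^{2r}}$ shows that $L^{2r}$ embeds
in $L^{2d}+L^\infty$.

We do not need their condition i, an additional bound on $A$ in $L^q_TL^p$ or
on $b_1$ in $L^q_TB^{-1}_{p,2}$ with $p<\infty$ and $p(\frac12-\frac1q)>1$.
Nor do we need their assumption $b_2\in L^\infty_{\loc}L^{\hat r}$. Our drifts
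form a vector space, so the sums in \cite[Remark 2]{GP24} are covered as well.
\end{remark}

The proof rests on four observations.
\begin{enumerate}[1.]
\item A smooth divergence-free drift generates a volume-preserving flow for
  every Brownian path. So the diffusion started from Lebesgue measure can be
  reversed path by path, on $\R^d$ just as on $\T^d$. This replaces the
  approximation of $\R^d$ by large tori in \cite{GP24}.
\item To add $b_2$, it is enough that the \emph{logarithm} of the Girsanov
  density is bounded in $L^1$ under the \emph{perturbed} law. This follows
  from the $L^2$ estimate that uniqueness needs anyway. It replaces two
  Novikov bounds, which use paraproducts and, on $\R^d$, the growth of the
  optimal Burkholder--Davis--Gundy constants.
\item The drifts $b^n$ converge locally in $L^2_TH^{-1}$, so their integrals
  along $X^n$ are uniformly close to Lipschitz paths. This gives tightness
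  without Kolmogorov's criterion or Calder\'on--Zygmund estimates.
\item The solutions of the regularized backward equations solve the singular
  one up to an error that tends to zero weakly. Convex combinations make the
  error tend to zero strongly, and they are still smooth and uniformly bounded.
  So we need no solution theory for the singular PDE and no It\^o formula for
  rough functions.
\end{enumerate}

As a supplement we recover the second result of Gr\"afner and Perkowski,
\cite[Theorem 4]{GP24}, which concerns time-independent drift with unbounded
$A$. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:second}
Let $\mu\ll\Leb$ be a probability measure and let $b=b(A)+b_2$ be independent
of time, with $b_2\in L^{2d}+L^\infty$ and $A\in L^p$ antisymmetric,
$p\in(2,\infty]$. Suppose that there are $g_j\in L^\infty$ with
$\nabla g_j\in L^2\cap L^{2p/(p-2)}$ and $g_jA\in L^\infty$, such that
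\[
  g_j\to1\ \text{weakly-$*$ in }L^\infty,\qquad
  \nabla g_j\to0\ \text{and}\ A\nabla g_j\to0\ \text{weakly in }L^2 .
\]
Then the conclusions of Theorem~\ref{thm:main} hold. Moreover, $X$ is the only
solution in law, with initial law $\mu$, of the martingale problem
(Definition~\ref{def:MP}) for
\[
  \cL u=\Delta u+\nabla\cdot(A\nabla u)+b_2\cdot\nabla u,\qquad
  \cD_{\max}=\{u\in H^1:\cL u\in L^2\}.
\]
\end{theorem}

\paragraph{Relation with earlier work.}
The notion of solution and the overall plan (time reversal, change of measure,
compactness, duality) are those of \cite{GP24}. The cutoff argument with an
exponent larger than $d$, in Step 2 of the proof of Theorem~\ref{thm:exist}, is
sketched in \cite[Remark 2.iv]{GP24}. Gr\"afner \cite{Gra24} extends the
uniqueness theory by stopping the process and using the locality of additive
functionals, a device we also use. His proof goes through a weak solution of
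the singular PDE and takes existence from \cite{GP24}. Hao and Zhang
\cite{HZ23} prove convergence of the regularized diffusions for a related class
of divergence-free drifts, with $L^2$ initial densities and dimension-dependent
integrability. They also solve the singular PDE.

The individual tools are classical. Forward-backward martingale decompositions
go back to Lyons and Zheng \cite{LZ88}. They were used under infinite reference
measures by Takeda \cite{Tak89} and for energy solutions in \cite{GJ13}. Our
version through a quadratic covariation follows F\"ollmer, Protter and Shiryaev
\cite{FPS95}. Controlling a Girsanov density by the expected energy of the drift
is the entropy method, as in \cite{Fol85}. Regularized backward equations are
a common route to conditional uniqueness, see \cite{RZ23}, and Mazur's lemma is
applied to resolvent approximations in a similar way in Kipnis--Varadhan theory
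\cite[Chapter 2]{KLO12}.

\paragraph{Plan of the paper.}
Section~\ref{sec:exist} constructs energy solutions on $\T^d$ and $\R^d$
simultaneously. Section~\ref{sec:main} completes the proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:second} proves
Theorem~\ref{thm:second}. We use only textbook results, and none from
\cite{GP24}.

\paragraph{Notation.}
We write $L^q_TE=L^q([0,T];E)$, and $L^q_{\loc}E$ for the functions that lie in
$L^q_TE$ for all $T$. The norm of $L^{2d}+L^\infty$ is $\|\cdot\|_*$. We put
$\cC_T=C^\infty_c([0,T]\times M)$ and $\cL=\Delta+b\cdot\nabla$. For a path
$Y$, let
\[
  \|Y\|_T=\sup_{t\le T}|Y_t|,\qquad I^Y(f)_t=\int_0^tf(s,Y_s)\,\dd s .
\]
On $\R^d$, $D_R$ is the open ball of radius $R\ge1$ about the origin, and
$\chi_R\in C_c^\infty(D_{2R};[0,1])$ equals $1$ on $D_R$. On $\T^d$ we put
$D_R=\T^d$ and $\chi_R=1$, and we read SDEs on the periodic lift. In both
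cases $\tau_R(Y)=\inf\{t:Y_t\notin D_R\}$. Constants in $\lesssim$ may depend
on $T$ and on the data, but never on $n$ or $R$.

\section{Construction of energy solutions}\label{sec:exist}

In this section $b=b(A)+a+b_2$ is as in Theorem~\ref{thm:main}, except that we
allow $A\in L^\infty_{\loc}L^p$ for any one $p\in[2,\infty]$. This covers both
theorems. Fix $T>0$. We use only the following properties of the mollified
fields $A^n,a^n,b_2^n$ on $[0,T]\times M$. They are smooth and bounded with all
their derivatives, $A^n$ is antisymmetric, and $\nabla\cdot a^n=0$. They
converge to $A,a,b_2$ in $L^2([0,T]\times D_R)$ for every $R$, and
\begin{equation}\label{bounds}
  \sup_n\Big(\|A^n\|_{L^\infty_TL^p}+\|a^n\|_{L^2_TL^2}
  +\int_0^T\|b_2^n(t)\|_*^4\,\dd t\Big)<\infty .
\end{equation}
Since $\chi\,\partial_iA_{ij}=\partial_i(\chi A_{ij})-A_{ij}\partial_i\chi$, it
follows that
\begin{equation}\label{conv}
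  \chi b^n\to\chi b\quad\text{in }L^2_TH^{-1},\qquad\chi\in\cC_T .
\end{equation}

Let $\Q$ be the product of Lebesgue measure on $M$ and Wiener measure, with
coordinates $(x,B)$. On $\R^d$ this measure is only $\sigma$-finite.

\begin{lemma}[It\^o trick]\label{lem:ito}
Let $\beta\in C_b^\infty([0,T]\times M;\R^d)$ be divergence-free and let
\[
  Y_t=x+\int_0^t\beta(s,Y_s)\,\dd s+\sqrt2B_t .
\]
Under $\Q$, each $Y_t$ is distributed according to $\Leb$, and
$\hat Y_t=Y_{T-t}$ is distributed as the process built in the same way from
$-\beta(T-\cdot)$. For $q\in[2,\infty)$, smooth vector fields $F$ and
$f\in\cC_T$,
\begin{equation}\label{ito}
  \|I^Y(\nabla\cdot F)\|_{L^q(\Q;C[0,T])}\lesssim\|F\|_{L^q_TL^q},\qquad
  \|I^Y(f)\|_{L^2(\Q;C[0,T])}\lesssim\|f\|_{L^2_TH^{-1}},
\end{equation}
with constants that do not depend on $\beta$.
\end{lemma}

\begin{proof}
For a fixed path $B$, the function $Y-\sqrt2B$ solves an ODE with the
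divergence-free field $\beta(t,\cdot+\sqrt2B_t)$. By Liouville's theorem
$x\mapsto Y_t$ preserves Lebesgue measure. Since $\hat B_t=B_{T-t}-B_T$ is a
Brownian motion, $(\hat Y_0,\hat B)$ again has distribution $\Q$. Reading the
equation backwards gives
\[
  \hat Y_t=\hat Y_0-\int_0^t\beta(T-s,\hat Y_s)\,\dd s+\sqrt2\hat B_t .
\]
This proves the first two claims, and it allows us to define the It\^o integrals
\[
  N_t=\int_0^tF(s,Y_s)\cdot\dd B_s,\qquad
  \hat N_t=\int_0^tF(T-s,\hat Y_s)\cdot\dd\hat B_s .
\]
Along partitions of $[0,t]$ with vanishing mesh, consider
\[
  \sum_k\big(F(t_{k+1},Y_{t_{k+1}})-F(t_k,Y_{t_k})\big)\cdot(B_{t_{k+1}}-B_{t_k}).
\]
We take limits in probability under a probability measure equivalent to $\Q$;
the choice of this measure does not matter. By It\^o's formula the sums converge
to the covariation $\sqrt2\,I^Y(\nabla\cdot F)_t$. The terms with
$F(t_k,Y_{t_k})$ are It\^o sums for $-N_t$. After reversing time, the terms
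with $F(t_{k+1},Y_{t_{k+1}})$ are It\^o sums for $-(\hat N_T-\hat N_{T-t})$.
Hence
\[
  \sqrt2\,I^Y(\nabla\cdot F)_t=-N_t-\hat N_T+\hat N_{T-t}.
\]
Apply the Burkholder--Davis--Gundy and H\"older inequalities for each starting
point and integrate over that point. This gives
\[
  \int\|N\|_T^q\,\dd\Q\lesssim\int_0^T\!\!\int|F(s,Y_s)|^q\,\dd\Q\,\dd s
  =\|F\|_{L^q_TL^q}^q .
\]
The same holds for $\hat N$, which proves the first bound. For the second, write
$f=w-\nabla\cdot\nabla w$ with $w=(1-\Delta)^{-1}f$, so that
$\|w\|_{L^2_TH^1}=\|f\|_{L^2_TH^{-1}}$. Use the first bound for $F=\nabla w$,
together with $\int\|I^Y(w)\|_T^2\,\dd\Q\le T\|w\|_{L^2_TL^2}^2$.
\end{proof}

We turn to $b_2$. For a vector field $v$ and a function $w\ge0$, H\"older's
inequality gives
\begin{equation}\label{holder}
  \int|v|^2w\lesssim\|v\|_*^2\big(\|w\|_{L^1}+\|w\|_{L^{d/(d-1)}}\big).
\end{equation}
Take $w=u^2$ with $u\in H^1$. The Sobolev embedding
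$W^{1,1}\subset L^{d/(d-1)}$ and then Young's inequality yield
\begin{equation}\label{form}
\begin{gathered}
  \|vu\|_{L^2}^2\lesssim\|v\|_*^2\|u\|_{L^2}\|u\|_{H^1},\\
  \Big|\int u\,v\cdot\nabla u\Big|
  \le\tfrac12\|\nabla u\|_{L^2}^2+C_0(1+\|v\|_*^4)\|u\|_{L^2}^2 .
\end{gathered}
\end{equation}

\begin{lemma}[$L^2$ estimate]\label{lem:pde}
For $t\le T$ and $\varphi\in C_c^\infty(M)$, let
$u^n(s,x)=\E[\varphi(X^n_t)\mid X^n_s=x]$, $s\in[0,t]$. Then
$|u^n|\le\|\varphi\|_{L^\infty}$ and, uniformly in $n$ and $t$,
\[
  \sup_{s\le t}\|u^n(s)\|_{L^2}^2+\int_0^t\|\nabla u^n(s)\|_{L^2}^2\,\dd s
  \lesssim\|\varphi\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The first bound is clear. Since $b^n\in C_b^\infty$, the function $u^n$ is the
smooth solution of $(\partial_s+\Delta+b^n\cdot\nabla)u^n=0$ with
$u^n(t)=\varphi$, and on $\R^d$ it decays rapidly with all its derivatives.
Multiply the equation by $2u^n$ and integrate. The divergence-free part of
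$b^n$ drops out, and \eqref{form} gives
\[
  -\frac{\dd}{\dd s}\|u^n\|_{L^2}^2+\|\nabla u^n\|_{L^2}^2
  \le2C_0(1+\|b_2^n\|_*^4)\|u^n\|_{L^2}^2 .
\]
Gronwall's inequality and \eqref{bounds} finish the proof.
\end{proof}

Let $Y^n$ be the process of Lemma~\ref{lem:ito} with $\beta=b(A^n)+a^n$, and
write $I^n=I^{X^n}$. The next lemma transfers estimates from $Y^n$ to $X^n$.

\begin{lemma}[Comparison]\label{lem:compare}
The random variables $H_n=I^n(|b_2^n|^2)_T$ are bounded in probability. For
every $\eps>0$ there is $K$ such that, for all $n$ and all Borel sets
$\Gamma\subset C([0,T];M)$,
\begin{equation}\label{compare}
  \PP(X^n\in\Gamma)\le\eps+K\,\Q(Y^n\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the density of $\mu$. Conditioning on $\{\eta(X^n_0)\le\ell\}$
changes every probability by at most $\mu(\eta>\ell)$, so we may assume that
$\eta$ is bounded. By Lemma~\ref{lem:pde},
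\[
  |\E\varphi(X^n_t)|=\Big|\int\eta\,u^n(0)\Big|\lesssim\|\varphi\|_{L^2}.
\]
Thus the $X_t^n$ have densities that are bounded in $L^1\cap L^2$, and hence in
$L^{d/(d-1)}$, uniformly in $n$ and $t\le T$. Now \eqref{holder} and
\eqref{bounds} give $\sup_n\E H_n<\infty$.

Since $b_2^n$ is bounded, Girsanov's theorem applies with
\[
  Z_n=\exp\Big(-\frac1{\sqrt2}\int_0^Tb_2^n(s,X^n_s)\cdot\dd B_s-\frac14H_n\Big).
\]
Under $Z_n\PP$, the process $X^n$ has drift $b(A^n)+a^n$ and initial density
$\eta$. By It\^o's isometry, $\E|\log Z_n|\le(\E H_n)^{1/2}+\E H_n\le C$.
Therefore, for $L>1$,
\[
  \PP(X^n\in\Gamma)\le\PP(Z_n<1/L)+L\,\E[Z_n\mathbf 1_{\{X^n\in\Gamma\}}]
  \le\frac C{\log L}+L\|\eta\|_{L^\infty}\Q(Y^n\in\Gamma).
\]
It remains to choose $L$ large.
\end{proof}

The following is the notion of solution in \cite[Definitions 13 and 18]{GP24}.
In iv we have restored the factor $2$, which is forced by the noise $\sqrt2B$
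and is missing in the formula printed there.

\begin{definition}[Energy solution]\label{def:energy}
A continuous $M$-valued process $X$ with $X_0\sim\mu$ is an \emph{energy
solution} of \eqref{SDE} if the following holds, with $I=I^X$. For all
$T,\eps>0$ there is $K$ such that for all $t\le T$, Borel sets $U\subset M$,
$f\in\cC_T$ and $\delta>0$:
\begin{enumerate}[i.]
\item (Incompressibility) $\PP(X_t\in U)\le\eps+K\Leb(U)$, and
  \begin{equation}\label{L1}
    \PP(\|I(f)\|_T>\delta)\le\eps+K\delta^{-1}\|f\|_{L^1_TL^1}.
  \end{equation}
\item (Energy estimate)
  \begin{equation}\label{energy}
    \PP(\|I(f)\|_T>\delta)\le\eps+K\delta^{-1}\|f\|_{L^2_TH^{-1}}.
  \end{equation}
  Consequently $I$ extends to a continuous linear map from $L^2_TH^{-1}$ to the
  continuous adapted processes, equipped with uniform convergence in probability.
\item The process $N^f_t=f(t,X_t)-f(0,X_0)-I((\partial_t+\cL)f)_t$ is a local
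  martingale in the completed filtration $(\cF_t)$ of $X$.
\item Its quadratic variation is $2I(|\nabla f|^2)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Existence]\label{thm:exist}
The sequence $(X^n)$ is tight in $C(\R_+;M)$, and each of its limit points is
an energy solution.
\end{theorem}

\begin{proof}
\emph{Step 1: the $X^n$ satisfy i and ii with $K$ independent of $n$.}
Since $Y^n_t$ has distribution $\Leb$ under $\Q$, property i follows from
\eqref{compare} and Markov's inequality. By \eqref{compare} and \eqref{ito},
\[
  \PP(\|I^n(f)\|_T>\delta)\le\eps+K\delta^{-2}\|f\|_{L^2_TH^{-1}}^2 .
\]
This gives ii, because $\min(1,Ky^2)\le\sqrt K\,y$ for $y\ge0$.

\emph{Step 2: no mass escapes to infinity,} that is,
\begin{equation}\label{contain}
  \lim_{R\to\infty}\sup_n\PP(\tau_R(X^n)\le T)=0 .
\end{equation}
Only $M=\R^d$ needs an argument. Up to time $\tau_R(X^n)$ we have
\[
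  X^n=V^n+I^n(b(\chi_RA^n)),\qquad V^n=X^n_0+\sqrt2B+I^n(a^n+b_2^n).
\]
By Lemma~\ref{lem:compare} and \eqref{bounds}, both $I^n(|b_2^n|^2)_T$ and
$I^n(|a^n|^2)_T$ are bounded in probability, and hence so is $\|V^n\|_T$. Take
$q=p$ if $p<\infty$ and $q=d+1$ if $p=\infty$. In both cases
$\|\chi_RA^n\|_{L^q_TL^q}^q\lesssim R^{q-1}$. Using \eqref{compare}, and
\eqref{ito} for the columns of $\chi_RA^n$, we obtain
\[
  \PP(\tau_R(X^n)\le T)\le\PP(\|V^n\|_T\ge R/2)+\eps+CK/R .
\]
Let $R\to\infty$ and then $\eps\to0$.

\emph{Step 3: tightness.} On $\{\tau_R(X^n)>T\}$ we have, on $[0,T]$ and for
every $m$,
\[
  X^n=\big[X^n_0+\sqrt2B+I^n(\chi_Rb^m)\big]+I^n(\chi_R(b^n-b^m)).
\]
For fixed $R$ and $m$ the bracket is tight in $n$, because $I^n(\chi_Rb^m)$ is
Lipschitz with a constant independent of $n$. Given $\delta>0$, choose $R$ by
\eqref{contain}, and then $m$ by \eqref{conv} and Step 1. For all $n\ge m$, the
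process $X^n$ is then uniformly within $\delta$ of the bracket, outside an event
of probability $\delta$. The modulus of continuity criterion
\cite[Theorem 7.3]{Bil99} gives tightness.

\emph{Step 4: limit points.} Suppose that $X^n\to X$ in law along a
subsequence. The events in i and ii are open in path space when $U$ is open.
So i and ii pass to $X$ by the portmanteau theorem and the outer regularity
of $\Leb$.

Let $f\in\cC_T$ and $f_n=(\partial_t+\Delta+b^n\cdot\nabla)f\in\cC_T$. By
\eqref{conv}, $f_n\to(\partial_t+\cL)f$ in $L^2_TH^{-1}$. For fixed $m$, the
pair $(X^n,I^n(f_m))$ converges in law to $(X,I(f_m))$. As $m\to\infty$, we
have $I(f_m)\to I((\partial_t+\cL)f)$, and by Step 1 also
$\|I^n(f_n-f_m)\|_T\to0$ in probability, uniformly in $n\ge m$. Hence
$(X^n,I^n(f_n))\to(X,I((\partial_t+\cL)f))$ in law. By It\^o's formula this
means that $(X^n,N^n)\to(X,N^f)$ in law, where
\[
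  N^n_t=\sqrt2\int_0^t\nabla f(s,X^n_s)\cdot\dd B_s .
\]
The martingales $N^n$ and $(N^n)^2-2I^n(|\nabla f|^2)$ are bounded in
$L^2(\PP)$ uniformly in $n$. Their increments over $[s,t]$ are orthogonal to
bounded continuous functions of $X^n|_{[0,s]}$, and uniform integrability
preserves this in the limit. This proves iii and iv.
\end{proof}

\begin{corollary}\label{cor:rest}
Suppose that energy solutions are unique in law for every $\mu\ll\Leb$. Then
$X^n\to X$ in law. There is a probability kernel $(\PP_x)_{x\in M}$,
independent of $\mu$, such that $X$ has law $\int\PP_x\,\mu(\dd x)$. If $b_2=0$,
then $\Leb$ is invariant: $\int\PP_x(X_T\in\cdot)\,\dd x=\Leb$ for all $T$.
\end{corollary}

\begin{proof}
Convergence follows from Theorem~\ref{thm:exist}. Take one solution with a
strictly positive initial density, and let $\PP_x$ be its conditional law given
$X_0=x$. Let $\PP^n_x$ be the law of \eqref{approx} started at $x$. Test the
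convergence in law against $\psi(X_0)\Phi(X)$, with $\psi$ and $\Phi$ bounded
and continuous. By density, $x\mapsto\E^n_x\Phi$ converges to $x\mapsto\E_x\Phi$
weakly-$*$ in $L^\infty$. This gives the representation for every $\mu$.

Let $b_2=0$ and let $\varphi\in C_c(M)$ be a probability density. Then
\[
  \int_{D_R}\E_x\varphi(X_T)\,\dd x
  =\lim_n\int\varphi(\hat Y^n_0)\mathbf 1_{\{\hat Y^n_T\in D_R\}}\,\dd\Q .
\]
By Lemma~\ref{lem:ito}, the last integral is the probability that the diffusion
with drift $-b^n(T-\cdot)$ and initial density $\varphi$ lies in $D_R$ at time
$T$. These drifts also satisfy \eqref{bounds}, so \eqref{contain} applies to
them. Letting $R\to\infty$ gives $\int\E_x\varphi(X_T)\,\dd x=1=\int\varphi$.
\end{proof}

\section{Uniqueness of energy solutions}

By Theorem~\ref{thm:exist} and Corollary~\ref{cor:rest}, the conclusions of
Theorem~\ref{thm:main} follow once we prove uniqueness and the Markov property.

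\subsection{Uniqueness under the assumptions of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{lemma}[Approximate solutions of the backward equation]\label{lem:mazur}
Let $T>0$ and $\varphi\in C_c^\infty(M)$. There are
$v^k\in C^\infty([0,T]\times M)$ with $v^k(T)=\varphi$,
$|v^k|\le\|\varphi\|_{L^\infty}$ and
\[
  (\partial_t+\cL)v^k=\nabla\cdot F^k+r^k ,
\]
where $F^k\to0$ in $L^2_TL^2$, the $r^k$ are locally square integrable, and
$r^k\to0$ in $L^1([0,T]\times D_R)$ for every $R$.
\end{lemma}

\begin{proof}
The functions $u^n$ of Lemma~\ref{lem:pde}, with $t=T$, satisfy
\[
  (\partial_t+\cL)u^n=(b-b^n)\cdot\nabla u^n=\nabla\cdot G^n+h^n,
\]
where
\[
  G^n=(A-A^n)\nabla u^n,\qquad h^n=(a-a^n+b_2-b_2^n)\cdot\nabla u^n .
\]
Each $h^n$ is locally square integrable, since $u^n$ is smooth. The gradients
$\nabla u^n$ are bounded in $L^2_TL^2$, so the Cauchy--Schwarz inequality shows
that $G^n$ and $h^n$ tend to zero in every $L^1([0,T]\times D_R)$. As $A-A^n$ is
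uniformly bounded, $G^n$ is also bounded in $L^2_TL^2$, and hence tends to zero
weakly in that space. By Mazur's lemma, some finite convex combination $F^k$ of
$\{G^n:n\ge k\}$ has norm at most $1/k$. Let $v^k$ and $r^k$ be the same convex
combinations of the $u^n$ and the $h^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be any energy solution, and take $v^k$ from Lemma~\ref{lem:mazur}. We
show that for $s\le T$,
\begin{equation}\label{key}
  \E[\varphi(X_T)\mid\cF_s]=\lim_{k\to\infty}v^k(s,X_s)\quad\text{in }L^1(\PP).
\end{equation}

Fix $R$ and let $\tau=\tau_R(X)$. We need two facts about the extended map $I$.
First, \eqref{L1} holds for compactly supported $f\in L^2_TL^2$, because such
$f$ can be approximated by elements of $\cC_T$ in $L^1$ and $L^2$ at once.
Second, if $f\in L^2_TH^{-1}$ and $\chi_Rf=0$, then $I(f)=0$ up to time $\tau$.
Indeed, if $\cC_T\ni f_j\to f$, then also $(1-\chi_R)f_j\to f$, and these
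functions vanish on $D_R$.

Put
\[
  J^k=I(\nabla\cdot F^k+\chi_{2R}r^k),\qquad
  \sigma_k=T\wedge\tau\wedge\inf\{t:|J^k_t|\ge1\}.
\]
By \eqref{energy} and the first fact, $\|J^k\|_T\to0$ in probability. By the
second fact, $J^k$ agrees with $I((\partial_t+\cL)(\chi_{2R}v^k))$ up to time
$\tau$. So property iii, for the test function $\chi_{2R}v^k\in\cC_T$, shows that
\[
  W^k_t=v^k(t\wedge\sigma_k,X_{t\wedge\sigma_k})-J^k_{t\wedge\sigma_k}
\]
is a local martingale. It is bounded by $\|\varphi\|_{L^\infty}+1$, so
$\E[W^k_T\mid\cF_s]=W^k_s$. For every $t\le T$,
\[
  \E|W^k_t-v^k(t,X_t)|
  \le2\|\varphi\|_{L^\infty}\PP(\sigma_k<T)+\E\big[\|J^k\|_T\wedge1\big].
\]
We use this at $t=s$ and at $t=T$, where $v^k(T)=\varphi$, and find
\[
  \limsup_k\E\big|\E[\varphi(X_T)\mid\cF_s]-v^k(s,X_s)\big|
  \le4\|\varphi\|_{L^\infty}\PP(\tau_R(X)<T).
\]
Since $X$ is continuous, letting $R\to\infty$ proves \eqref{key}.

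The right-hand side of \eqref{key} is a function of $X_s$, so $X$ is Markov.
Moreover, for $0=t_0<\dots<t_m<T$ and bounded measurable $\Phi$,
\[
  \E[\Phi(X_{t_0},\dots,X_{t_m})\varphi(X_T)]
  =\lim_k\E[\Phi(X_{t_0},\dots,X_{t_m})v^k(t_m,X_{t_m})].
\]
The $v^k$ do not depend on $X$. By induction on $m$, the initial law determines
all finite-dimensional distributions. This completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Uniqueness under the assumptions of Theorem~\ref{thm:second}}
\label{sec:second}

Here we keep the truncation argument of \cite[Lemma 29]{GP24} and its use to
show that $(\lambda-\cL)C_c^\infty$ is dense. We replace the construction of a
semigroup by the classical Laplace transform argument
\cite[Section 4.4]{EK86}.

\begin{definition}[Martingale problem]\label{def:MP}
A continuous process $X$ that satisfies Definition~\ref{def:energy}.i solves
the martingale problem for $(\cD_{\max},\cL)$ if, for every $u\in\cD_{\max}$,
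the process $u(X_t)-u(X_0)-\int_0^t\cL u(X_s)\,\dd s$ is a continuous local
martingale in the filtration of $X$. As $u$ is defined only almost everywhere,
this is understood up to modification. Note that i implies that the law of each
$X_t$ is absolutely continuous.
\end{definition}

\begin{lemma}\label{lem:skew}
Let $u\in H^1$ be such that $S=\nabla\cdot(A\nabla u)\in H^{-1}$. Then
$\langle S,(u-c)^+\rangle=0$ for all $c\ge0$, and $\langle S,u\rangle=0$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty$, the function $g_j\psi$ has compact support and its
gradient lies in $L^2\cap L^{2p/(p-2)}$. Mollifying it and using the
antisymmetry of $A$, we get
\[
  \langle S,g_j\psi\rangle
  =-\int\nabla\psi\cdot(g_jA)\nabla u+\int\psi\,\nabla u\cdot A\nabla g_j .
\]
Since $g_jA\in L^\infty$ and $\nabla g_j,A\nabla g_j\in L^2$, this extends to
$\psi\in H^1\cap L^\infty$: use uniformly bounded approximations that converge
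in $H^1$ and almost everywhere. Take $\psi=(u-c)^+\wedge k$. The first integral
vanishes because $\nabla\psi$ is parallel to $\nabla u$. As $j\to\infty$, the
second tends to zero and $g_j\psi\to\psi$ weakly in $H^1$. Thus
$\langle S,\psi\rangle=0$, and we let $k\to\infty$. For the last claim, apply
this to $u$ and $-u$ with $c=0$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $\lambda\ge\lambda_0=\frac12+C_0(1+\|b_2\|_*^4)$ and $f\in L^2$. There is
exactly one $u\in H^1$ with $(\lambda-\cL)u=f$. It satisfies
$\lambda\|u\|_{L^\infty}\le\|f\|_{L^\infty}$, and there are $u_k\in C_c^\infty$
with $u_k\to u$ in $H^1$ and $\cL u_k\to\cL u$ in $H^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{form}, $b_2\cdot\nabla$ and its adjoint map $H^1$ to $H^{-1}$. So if
$w\in H^1$ and $(\lambda-\cL)w\in H^{-1}$, then Lemma~\ref{lem:skew} applies to
$w$. Testing against $w$ and using \eqref{form} gives
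\begin{equation}\label{coercive}
  \|w\|_{H^1}\le2\|(\lambda-\cL)w\|_{H^{-1}} .
\end{equation}
The same holds for the formal adjoint
$\cL^*w=\Delta w-\nabla\cdot(A\nabla w)-\nabla\cdot(b_2w)$. Hence no nonzero
$w\in H^1$ annihilates $(\lambda-\cL)C_c^\infty$, and this space is dense in
$H^{-1}$. Choose $u_k\in C_c^\infty$ with $(\lambda-\cL)u_k\to f$ in $H^{-1}$.
By \eqref{coercive}, the $u_k$ converge in $H^1$ to a solution $u$, and there is
no other solution. Finally, if $f$ is bounded, test the equation against
$w=(u-c)^+$ with $c=\|f\|_{L^\infty}/\lambda$. Lemma~\ref{lem:skew} and
\eqref{form} give $\frac12\|w\|_{H^1}^2\le\int(f-\lambda c)w\le0$. So $u\le c$,
and likewise $-u\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $X$ be an energy solution. For $h\in L^2$, the process $I(h)$ is the
ordinary integral $\int_0^\cdot h(X_s)\,\dd s$. To see this, let
$C_c^\infty\ni h_k\to h$ in $L^2$ and almost everywhere. Apply \eqref{L1} to
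$|h_k-h_l|^2$ and let $l\to\infty$ using Fatou's lemma. It follows that
$\int_0^T|h_k-h|^2(X_s)\,\dd s\to0$ in probability.

Now let $u\in\cD_{\max}$, and take $u_k$ from Lemma~\ref{lem:resolvent} with
$f=(\lambda-\cL)u$. By iv and \eqref{L1}, the quadratic variation of
$N^{u_k}-N^{u_l}$ tends to zero in probability as $k,l\to\infty$. So $N^{u_k}$
converges, locally uniformly in probability, to a continuous local martingale.
For each $t$ the limit equals $u(X_t)-u(X_0)-I(\cL u)_t$ almost surely, by i
and ii. Thus $X$ solves the martingale problem.

It remains to show that any solution $X$ of the martingale problem is Markov and
is determined in law by $\mu$. Let $f\in C_c^\infty$, $\lambda\ge\lambda_0$ and
$u=(\lambda-\cL)^{-1}f$. Both $u$ and $\cL u=\lambda u-f$ are bounded, so the
associated local martingale is a martingale. For bounded $\cF_s$-measurable
$\Phi$, the bounded function $y(t)=\E[\Phi u(X_{s+t})]$ therefore solves
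$y'=\lambda y-\E[\Phi f(X_{s+t})]$. This gives
\[
  \int_0^\infty e^{-\lambda t}\,\E[\Phi f(X_{s+t})]\,\dd t
  =\E\big[\Phi\,(\lambda-\cL)^{-1}f(X_s)\big],\qquad\lambda\ge\lambda_0 .
\]
By uniqueness of Laplace transforms, the right-hand side determines the
continuous function $t\mapsto\E[\Phi f(X_{s+t})]$. It does not change if $\Phi$
is replaced by $\E[\Phi\mid X_s]$, which proves the Markov property. It depends
only on the law of $(\Phi,X_s)$, so uniqueness follows by the induction at the
end of Section~\ref{sec:main}.
\end{proof}

\end{document}
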